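# A short proof of the solvability of the Higgs–Demailly system on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang proved that the Higgs–Demailly system on a compact Riemann surface, for suitably chosen parameters, has an admissible solution at its terminal time if and only if the Higgs bundle is H-ample. We give a short proof that works for all parameters. We write the system as one semilinear equation, prove one a priori estimate, and apply the Leray–Schauder fixed point theorem. We assume neither an existence theorem for Hermitian–Einstein type equations nor the Uhlenbeck–Yau regularity theorem.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Riemann surface of area $V$. All integrals are taken against $\omega$. Let $(E,\theta)$ be a Higgs bundle of rank $r\ge1$. A *Higgs quotient* is a bundle $E/S$, where $S$ is a $\theta$-invariant holomorphic subbundle, possibly zero.

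Fix $\tau\in\mathbb R$; the main case is $\tau=0$. For a Hermitian metric $h$ with Chern curvature $F_h$, and for a Higgs quotient $Q$, put
$$
K_h=i\Lambda_\omega\bigl(F_h+[\theta,\theta^*_h]\bigr)+\tau,
\qquad d(Q)=2\pi\deg Q+\tau V\operatorname{rk}Q .
$$
Throughout, scalars are identified with multiples of the identity.

Fix a reference metric $k$, a number $\lambda>0$ and a smooth function $a>0$. Write $h=k(e^{-f}g\,\cdot,\cdot)$ with $\det g=1$. An *admissible solution of the Higgs–Demailly system* is a smooth metric $h$ such that
$$
K_h>0,\qquad \det K_h=ae^{\lambda f},\qquad K_h-\tfrac1r\operatorname{tr}K_h=-e^f\log g. \tag{HD}
$$

**Theorem.** *For every choice of $k,\lambda,a,\tau$, the following are equivalent.*

(i) *The system (HD) has a smooth solution.*

(ii) *There is a smooth metric $h$ with $K_h>0$.*

(iii) *Every nonzero Higgs quotient $Q$ of $E$ has $d(Q)>0$.*

The system in [Z] has $\tau=(1-t)\alpha$, so its terminal time $t=1$ is the case $\tau=0$. In that case (ii) says that the Hitchin–Simpson curvature $F_h+[\theta,\theta_h^*]$ is Griffiths positive. Condition (iii) is then H-ampleness in the sense of Biswas, Misra and Ray. Indeed, by [BMR, Theorem 3.8], a Higgs bundle on a smooth projective curve is H-ample if and only if it and all its nonzero Higgs quotient bundles have positive degree. As in [Z], this algebraic criterion serves only to translate the definition. Thus the Theorem contains [Z, Theorem 1.1].

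### Previous results

For $\theta=0$ and $\tau=0$, the equivalence of (ii) with ampleness is due to Umemura [U] and Campana–Flenner [CF]. Li, Zhang and Zhang [LZZ] proved a mean curvature version in all dimensions. Wang, Yang and Yau [WYY] gave another proof and remarked that it extends to Higgs bundles. These results do not address (i).

The system is due to Demailly [D]. For $\theta=0$, Pingali [P] solved it for direct sums of ample line bundles and reduced the general case to a lower bound for $f$. Murakami [M] proved that bound. Zhang [Z] extended their argument to Higgs bundles, and his is the only earlier proof in that generality known to me. All three papers take $\lambda$ large and use a particular function $a$, built from an initial solution.

### What is new

The main contribution is the proof, which is also shorter than that of [P] and [M] when $\theta=0$. The freedom to choose $\lambda$, $a$ and $\tau$ is a by-product. There are four simplifications.

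1. **No initial solution is needed.** The proof in [Z, §§3, 5] runs four continuity methods, proves uniqueness and nondegeneracy at $t=0$, and computes a degree. Our fixed point map inverts only a linear operator, and admissibility is automatic.
2. **The blow-up needs no pointwise curvature bound.** We use one smooth subsolution and two integral estimates. They replace the viscosity argument and the bounds for the curvature, $\Delta f$ and $\operatorname{osc}f$ in [Z, §4].
3. **One limit produces the quotient.** With $H=k^{-1}h$, we use $P=H(H+e^c)^{-1}$ for a well-chosen level $c$. It satisfies an exact energy identity. This replaces the fractional power inequalities and iterated limits of [Z, §6].
4. **Regularity of the limit is proved directly.** On a curve it takes one contraction argument.

Several ideas are borrowed. The perturbation by $\varepsilon\log H$ and the use of weakly holomorphic projections are due to Uhlenbeck and Yau [UY], and the Higgs formalism is Simpson's [S]. Solving the determinant equation for its scalar part, and obtaining the gradient bound from the ellipticity of $\bar\partial$, both appear in [P]. The integral estimates (10) and the aim of constructing a quotient follow [M].

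We use standard linear elliptic theory, the Sobolev and Hardy–Littlewood–Sobolev inequalities, the Gauss–Codazzi formula, and the following result.

**Leray–Schauder fixed point theorem** [GT, Theorem 11.6]. *Let $\mathcal B$ be a Banach space. Let $T:\mathcal B\times[0,1]\to\mathcal B$ be continuous, map bounded sets to precompact sets, and satisfy $T(\cdot,0)=0$. If the solutions of $s=T(s,\sigma)$, $0\le\sigma\le1$, form a bounded set, then $T(\cdot,1)$ has a fixed point.*

## 2. Preliminaries

Adjoints and norms refer to $k$. Let $\nabla=\partial_k+\bar\partial$ be its Chern connection, and let $\Delta=i\Lambda_\omega\partial\bar\partial$. On endomorphisms define the derivation
$$
D'P=\partial_kP+[\theta^*,P].
$$
For computations at a point, choose a coordinate with $\omega=i\,dz\wedge d\bar z$ there, and write $\theta=\Theta\,dz$. The inner product on endomorphism-valued one-forms is
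$$
\langle A_1dz+A_2d\bar z,\;B_1dz+B_2d\bar z\rangle=\operatorname{tr}(A_1B_1^*+A_2B_2^*).
$$

Write $h=k(H\cdot,\cdot)$ and put
$$
B=H^{-1}D'H=B_1dz+B_2d\bar z,\qquad b=H^{-1}\partial_kH=B_1dz .
$$
Since $F_h=F_k+\bar\partial b$ and $\theta_h^*=H^{-1}\theta^*H$, at the chosen point we have
$$
K_h-K_k=-\partial_{\bar z}B_1+[\Theta,B_2]. \tag{1}
$$

**Lemma 1.** *For every smooth Hermitian endomorphism $P$,*
$$
\operatorname{tr}\bigl(P(K_h-K_k)\bigr)=\langle B,D'P\rangle+i\Lambda_\omega\bar\partial\operatorname{tr}(Pb), \tag{2}
$$
*and the last term has integral zero. For every integer $n\ge1$, the function $w=\frac1n\log\operatorname{tr}H^n$ satisfies*
$$
\Delta w\ \ge\ \frac{\operatorname{tr}\bigl(H^n(K_k-K_h)\bigr)}{\operatorname{tr}H^n}. \tag{3}
$$

Formulas of this kind are standard; compare [S, Lemma 3.1].

*Proof.* Multiply (1) by $P$ and take the trace. The Leibniz rule and the identities
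$$
\partial_{\bar z}P=(\nabla_zP)^*,\qquad \operatorname{tr}(P[\Theta,B_2])=\operatorname{tr}\bigl(B_2[\Theta^*,P]^*\bigr)
$$
give (2). Its last term integrates to zero by Stokes' theorem.

For (3), take $P=H^n$ and put $Z=\operatorname{tr}H^n=e^{nw}$. Expanding $D'(H^n)$ gives
$$
\langle B,D'(H^n)\rangle=\sum_{j=0}^{n-1}|Y_j|^2,\qquad Y_j=H^{(j-1)/2}(D'H)H^{(n-1-j)/2}.
$$
We have $\operatorname{tr}(H^{n/2}Y_j)=\frac1n\partial Z=Z\,\partial w$, so Cauchy–Schwarz gives $|Y_j|^2\ge Z|\partial w|^2$. The last term of (2) equals $-\frac1n\Delta Z=-Z(\Delta w+n|\partial w|^2)$. Hence the right side of (2) is at least $-Z\Delta w$. ∎

Let $Q=E/S$ be a Higgs quotient and let $q$ be the orthogonal projection onto $S^\perp$. The Chern–Weil formula reads
$$
d(Q)=\int\operatorname{tr}(qK_k)+\int|D'q|^2. \tag{4}
$$
Indeed, Gauss–Codazzi gives $2\pi\deg Q=\int\operatorname{tr}(q\,i\Lambda_\omega F_k)+\int|\partial_kq|^2$. Invariance of $S$ means $q\Theta(1-q)=0$, and therefore
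$$
\operatorname{tr}(q[\Theta,\Theta^*])=|q\Theta|^2-|\Theta q|^2=-|(1-q)\Theta q|^2=-|[\Theta^*,q]|^2 .
$$
So the Higgs terms in (4) cancel.

Formula (4) holds for any metric in place of $k$, which proves (ii)⇒(iii). The implication (i)⇒(ii) is trivial. The rest of the paper proves (iii)⇒(i).

We need the one-dimensional case of the regularity theorem of [UY]. The proof below is in the spirit of the similarity principle of Carleman, Bers and Vekua.

**Lemma 2.** *Let $q\in W^{1,2}(\operatorname{End}E)$ satisfy $q=q^*=q^2$ and $(1-q)D'q=0$. Then $\Pi=1-q$ agrees almost everywhere with the orthogonal projection onto a $\theta$-invariant holomorphic subbundle.*

*Proof.* Taking adjoints of the two components of $\Pi D'\Pi=0$ gives
$$
(\bar\partial\Pi)\Pi=0,\qquad (1-\Pi)\theta\Pi=0 .
$$
Differentiating $\Pi^2=\Pi$ then gives $\bar\partial\Pi=\Pi\,\bar\partial\Pi$. In particular $\bar\partial\operatorname{tr}\Pi=\operatorname{tr}((\bar\partial\Pi)\Pi)=0$. So $\Pi$ has a constant rank $\ell$ almost everywhere, and we may assume $\ell>0$.

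Trivialize $E$ holomorphically near a closed coordinate disc $U$, and put $A=\partial_{\bar z}\Pi\in L^2(U)$. In this proof matrices carry the operator norm. The Cauchy transform $\mathcal Cu=\frac1{\pi z}*(\mathbf 1_Uu)$ satisfies $\partial_{\bar z}\mathcal Cu=u$ in $U$. By the Hardy–Littlewood–Sobolev and Hölder inequalities,
$$
\|\mathcal C(AG)\|_{L^4(U)}\le C_0\|AG\|_{L^{4/3}(U)}\le C_0\|A\|_{L^2(U)}\|G\|_{L^4(U)},
$$
with $C_0$ independent of $U$. Shrink $U$ until $C_0\|A\|_{L^2(U)}\le\frac13$. By contraction, $G=1-\mathcal C(AG)$ has a matrix solution $G\in L^4(U)$, and $\|G-1\|_{L^4}\le\frac12\|1\|_{L^4}$. Hence $|G-1|<1$ on a set of positive measure, and $G$ is invertible on that set.

We have $\partial_{\bar z}G=-AG\in L^{4/3}$, so
$$
\partial_{\bar z}(\Pi G)=AG-\Pi AG=0 .
$$
The product rule is justified by approximating $\Pi$ by smooth matrices in $W^{1,2}$, and hence in $L^4$. By Weyl's lemma $\Pi G$ is holomorphic. Its rank is at most $\ell$, with equality on a set of positive measure, and therefore outside a discrete set. Thus $\operatorname{im}\Pi=\operatorname{im}(\Pi G)$ almost everywhere.

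The holomorphic map $z\mapsto\operatorname{im}(\Pi G)(z)$ into the Grassmannian extends across the discrete set: take the wedge of $\ell$ generically independent columns and divide out its zeros. The resulting local subbundles agree with $\operatorname{im}\Pi$ almost everywhere, so they glue. The subbundle is $\theta$-invariant because $(1-\Pi)\theta\Pi=0$. ∎

## 3. One equation and one estimate

Our unknown is the Hermitian endomorphism $s=\log H$, with eigenvalues $s_1\ge\dots\ge s_r$. Then $f=-\frac1r\operatorname{tr}s$ and $\log g=s+f$.

On the interval $\rho>e^fs_1$, the function $\rho\mapsto\det(\rho-e^fs)$ increases from $0$ to $\infty$ with positive derivative. Let $\rho$ be the point where it equals $ae^{\lambda f}$, and define
$$
\Phi(s)=\rho-e^fs .
$$
By the implicit function theorem, $\Phi$ is a smooth fibre-preserving map, defined on the whole bundle of Hermitian endomorphisms. By construction $\Phi(s)$ is positive, has determinant $ae^{\lambda f}$, and has trace-free part $-e^f\log g$. So **every solution of $K_h=\Phi(s)$ solves (HD).**

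Let $\phi$ be the least eigenvalue of $\Phi(s)$. Then
$$
\Phi(s)=\phi+e^f(s_1-s),\qquad 0<\phi\le(ae^{\lambda f})^{1/r}\le\tfrac1r\operatorname{tr}\Phi(s). \tag{5}
$$
We consider the family of equations
$$
K_h+\varepsilon s=\Phi(s),\qquad 0\le\varepsilon<\infty. \tag{6}
$$

**Proposition 3.** *If (iii) holds, the smooth solutions of (6) are bounded in $C^1$, uniformly in $\varepsilon\ge0$.*

*Proof.* Constants $C$ depend only on the fixed data, and not on $s$ or $\varepsilon$. Put $m=\max_Ms_1$. By (5), for any real $c$ equation (6) can be written as
$$
K_h=\phi+e^f(s_1-c)-\varepsilon c+(e^f+\varepsilon)(c-s). \tag{7}
$$

**Step 1: the trace.** Taking $P=1$ in (2) gives
$$
r\Delta f=\operatorname{tr}\Phi(s)+r\varepsilon f-\operatorname{tr}K_k. \tag{8}
$$
At a maximum point of $f$, (5) and (8) give $(ae^{\lambda f})^{1/r}+\varepsilon f\le C$. If $\max f>0$, both terms on the left are nonnegative. So in all cases
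$$
f\le C,\qquad \varepsilon f\le C,\qquad \phi\le C .
$$

**Step 2: the top eigenvalue.** Choose an integer $n\ge\max(1,\varepsilon)$ and let $w=\frac1n\log\operatorname{tr}H^n$. Then $s_1\le w\le s_1+\frac1n\log r$. Since $xe^{-nx}\le1/n$,
$$
\frac{\operatorname{tr}\bigl(H^n(s_1-s)\bigr)}{\operatorname{tr}H^n}\le\sum_j(s_1-s_j)e^{-n(s_1-s_j)}\le\frac rn .
$$
Insert (7), with $c=s_1$ at each point, into (3). This gives
$$
\Delta w\ \ge\ -C-\phi+\varepsilon s_1-(e^f+\varepsilon)\frac rn\ \ge\ \varepsilon w-C,
$$
with $C$ independent of $n$. By the maximum principle, $\varepsilon s_1\le\varepsilon w\le C$. Since also $\varepsilon\operatorname{tr}s=-r\varepsilon f\ge-C$, we obtain
$$
\varepsilon|s|\le C. \tag{9}
$$
We claim that
$$
\int(m-s_1)\le C,\qquad m\int e^f\le C. \tag{10}
$$
By (9) we have $\Delta w\ge-C$, so Green's formula gives $\int(\max w-w)\le C$. This proves the first bound. Next, (5), the integral of (8), and (9) give
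$$
r\int e^f(s_1+f)\le\int\operatorname{tr}\Phi(s)\le C .
$$
As $e^f\le C$ and $-fe^f\le1$, the second bound follows:
$$
m\int e^f=\int e^f(m-s_1)+\int e^f(s_1+f)-\int fe^f\le C .
$$

**Step 3: $m$ is bounded above.** Suppose that $m\to\infty$ along a sequence of solutions. We omit the sequence index and assume $m\ge4$. By (9), $\varepsilon\to0$. By (10), $\sqrt m\int e^f\to0$. Since $e^f$ is bounded and $\phi\le C(e^f)^{\lambda/r}$, also $\int\phi\to0$.

Let $p(x)=e^x/(1+e^x)$, and for a constant $c$ put
$$
P=p(s-c)=1-e^c(H+e^c)^{-1},\qquad 0<P<1 .
$$
Because $p(1-p)=p'$, we have $\int_{\mathbb R}\operatorname{tr}\bigl(P(1-P)\bigr)\,dc=r$ at each point of $M$. By averaging, we can therefore choose $c\in[m-2\sqrt m,\;m-\sqrt m]$ such that
$$
\int\operatorname{tr}\bigl(P(1-P)\bigr)\le \frac{rV}{\sqrt m}\longrightarrow0. \tag{11}
$$
We have $c\ge0$ and $s_1-c\le2\sqrt m$. Also $\operatorname{tr}(P(c-s))\le r$, because $-xp(x)\le1$ on $\mathbb R$. Hence (7) gives
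$$
\int\operatorname{tr}(PK_h)\le r\int\bigl(\phi+2\sqrt m\,e^f+e^f+\varepsilon\bigr)=o(1).
$$
Differentiating the inverse in the definition of $P$ gives
$$
D'P=e^c(H+e^c)^{-1}(D'H)(H+e^c)^{-1}=PB(1-P).
$$
Put $X=P^{1/2}B(1-P)^{1/2}$. Then $\langle B,D'P\rangle=|X|^2$, and integrating (2) yields
$$
\int\operatorname{tr}(PK_k)+\int|X|^2=\int\operatorname{tr}(PK_h)\le o(1). \tag{12}
$$
In particular $X$ is bounded in $L^2$. From $D'P=P^{1/2}X(1-P)^{1/2}$ we get
$$
|D'P|\le|X|,\qquad |(1-P)D'P|\le\bigl(\operatorname{tr}(P(1-P))\bigr)^{1/2}|X|. \tag{13}
$$

Since $P$ is Hermitian, $|\bar\partial P|=|\partial_kP|\le|D'P|$. So $P$ is bounded in $W^{1,2}$. Along a subsequence it converges, weakly in $W^{1,2}$ and strongly in $L^2$, to a Hermitian $q$ with $0\le q\le1$. The limit has three properties.

- $q^2=q$, by (11).
- $(1-q)D'q=0$. Indeed, $(1-P)D'P$ tends to $(1-q)D'q$ as a distribution, and it tends to $0$ in $L^1$ by (11) and (13).
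- $q\ne0$. Indeed, by (10) the set $\{s_1<c\}$ has area at most $C/\sqrt m$, and $\operatorname{tr}P\ge\frac12$ outside it.

By Lemma 2, $Q=E/\operatorname{im}(1-q)$ is a nonzero Higgs quotient. By (4), (12), (13) and weak lower semicontinuity,
$$
d(Q)=\int\operatorname{tr}(qK_k)+\int|D'q|^2\le0 .
$$
This contradicts (iii). Hence $m\le C$. Since $\operatorname{tr}s=-rf\ge-C$, it follows that $|s|\le C$.

**Step 4: the gradient.** Now $H$ and $H^{-1}$ are bounded, and so is $K_h=\Phi(s)-\varepsilon s$, by (9). Integrating (2) with $P=H$ bounds $\int|H^{-1/2}D'H|^2$, and hence $\|b\|_{L^2}$. Since $B_2=H^{-1}\Theta^*H-\Theta^*$ is bounded, (1) bounds $\|\bar\partial b\|_{C^0}$. On a curve $\bar\partial$ is elliptic, so
$$
\|b\|_{C^0}\le C\bigl(\|\bar\partial b\|_{C^0}+\|b\|_{L^2}\bigr)\le C .
$$
Thus $\partial_kH=Hb$ and its adjoint $\bar\partial H$ are bounded. Therefore $s=\log H$ is bounded in $C^1$. ∎

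## 4. Proof of (iii)⇒(i)

We first put (6) in semilinear form. Let $L=\frac12\nabla^*\nabla$, acting on Hermitian endomorphisms; it has the same principal part as $-\Delta$.

Let $\mathcal E_s$ be the differential at $s$ of the fibrewise exponential. In an eigenbasis of $s$ it multiplies the $(j,l)$ entry by the positive number $(e^{s_j}-e^{s_l})/(s_j-s_l)$, read as $e^{s_j}$ when $s_j=s_l$. So $\mathcal E_s$ is an automorphism of the space of Hermitian endomorphisms, and $\mathcal E_s^{-1}(HY)=Y$ whenever $Y$ commutes with $s$.

The endomorphism $HK_h$ is $k$-Hermitian, because $K_h$ is $h$-Hermitian. By (1), it equals $LH$ plus terms involving only $H$ and $\nabla H$. By the chain rule,
$$
\mathcal E_s^{-1}(HK_h)=Ls+R(s,\nabla s),
$$
where $R$ is a smooth fibre-preserving map with Hermitian values, defined for all values of its arguments. Both $s$ and $\Phi(s)$ commute with $s$. So multiplying (6) by $H$ and applying $\mathcal E_s^{-1}$ turns it into the equivalent equation
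$$
(L+1+\varepsilon)s=N(s),\qquad N(s):=s+\Phi(s)-R(s,\nabla s). \tag{14}
$$
Let $\mathcal B$ be the Banach space of $C^1$ Hermitian endomorphisms. The map $N:\mathcal B\to C^0$ is continuous and bounded on bounded sets.

For $\mu\ge1$ and $u\in C^0$, let $v=(L+\mu)^{-1}u\in W^{2,4}$. Then
$$
\mu\|v\|_{C^0}\le\|u\|_{C^0},\qquad \|v\|_{W^{2,4}}\le C\|u\|_{C^0}, \tag{15}
$$
with $C$ independent of $\mu$. To see this, we may assume by density that $u$ is smooth. The first bound holds because $\langle Lv,v\rangle\ge0$ at a maximum of $|v|$. It gives $\|Lv\|_{C^0}\le2\|u\|_{C^0}$, and the second bound follows from the $L^4$ estimate for $L$.

Define
$$
T(s,\sigma)=(L+\sigma^{-1})^{-1}N(s)\quad(0<\sigma\le1),\qquad T(s,0)=0 .
$$
By (15) and the compact embedding $W^{2,4}\subset C^1$, the map $T$ sends bounded sets to precompact subsets of $\mathcal B$. It is continuous into $C^0$, by the first bound in (15) and, for $\sigma>0$, the resolvent identity. By precompactness it is then continuous into $\mathcal B$.

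Suppose $s=T(s,\sigma)$ with $\sigma>0$. Then $s\in W^{2,4}\subset C^{1,1/2}$ solves (14) with $\varepsilon=\sigma^{-1}-1\ge0$. By Schauder regularity $s$ is smooth, so it solves (6). Proposition 3 bounds all such $s$ in $\mathcal B$.

The Leray–Schauder theorem now gives a fixed point of $T(\cdot,1)$. It is a smooth solution of $K_h=\Phi(s)$, and hence of (HD). This proves the Theorem. ∎
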